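\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\cb}{\overline{\chi}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Uniform open image in higher weight]{A Uniform Open Image Theorem for Semistable\\ Modular Forms of Higher Weight}
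\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert modular forms, Galois representation, Serre's uniformity, adelic image, rigid Calabi--Yau threefolds}
\subjclass[2020]{Primary 11F80, Secondary 11F41, 14J32}

\begin{abstract}
Let $F$ be a totally real field of odd narrow class number. A Hilbert newform over $F$ without CM is known to have large adelic Galois image, with bounds that depend on the form. We remove this dependence for newforms of squarefree level and trivial character, in every even weight other than parallel weight $2$. Away from the level, the image contains a conjugate of a principal congruence subgroup of $\SL_2(\widehat{\Z})$ that depends only on $F$, the weight and the degree of the Hecke field. If the level is coprime to a prescribed prime, no primes need be omitted. In particular, the adelic index of a rigid Calabi--Yau threefold over $\Q$ of odd squarefree conductor is bounded by an absolute constant.
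\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a totally real field with absolute Galois group $G_F$. Let $k=(k_\tau)$ be a tuple of positive even integers indexed by the real embeddings of $F$, and put $\kappa=\max k_\tau/2$. Let $f$ be a cuspidal Hilbert newform over $F$ of weight $k$, level $\fn$ and trivial character, and let $\Q_f$ be the field generated by its Hecke eigenvalues $a_\fl$. Attached to each prime $\lambda \mid p$ of $\Q_f$ is a representation
\[
\rho_{f,\lambda}\;:\; G_F \rightarrow \GL_2(\OO_\lambda),
\]
where $\OO_\lambda$ is the ring of integers of the completion $\Q_{f,\lambda}$. We normalize it by a Tate twist so that its determinant is the cyclotomic character $\chi$, and the trace of $\Frob_\fl$ is $a_\fl/\N\fl^{\kappa-1}$ for $\fl \nmid p\fn$. Its reduction is denoted by $\rb_{f,\lambda}$. We call $\rb_{f,\lambda}$ \textbf{large} if its image contains a conjugate of $\SL_2(\F_p)$.

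The basic result on these images is the following.
\begin{thm}[Ribet \cite{Ribet85}, Dimitrov {\cite[\S 3]{Dimitrov}}]\label{thm:known}
If $f$ does not have CM, there is a constant $C_f$ such that $\rb_{f,\lambda}$ is large whenever $p>C_f$.
\end{thm}

Loeffler \cite{Loeffler} proved an adelic version, and Billerey and Dieulefait \cite{BD} bounded $C_f$ explicitly in terms of the weight and level when $F=\Q$. The uniformity problem asks for such results with no dependence on the level. Serre \cite[\S 4.3]{Serre72} raised it for elliptic curves, and Ghate and Parent \cite{GP} for newforms of weight $2$ with $[\Q_f:\Q]$ bounded. A bound on this degree is necessary in higher weight too, because of the Eisenstein congruences in \cite[Theorem 1]{BM}.

The problem has two halves. One must show that $\rb_{f,\lambda}$ is large for all $p$ beyond a uniform bound, and one must control the $\lambda$-adic image at each of the remaining primes. For elliptic curves, both are approached through rational points on moduli spaces. Mazur \cite[Theorem 4]{Mazur} settled the first half for semistable curves over $\Q$. The second is a theorem of Arai \cite{Arai}, which rests on Faltings' theorem, as does its extension to one-parameter families by Cadoret and Tamagawa \cite{CT}. Recently \c{T}urca\c{s} \cite{Turcas} deduced the full statement for elliptic curves from the Bombieri--Lang conjecture. In higher weight no such moduli spaces are available, and to our knowledge no bound for the $\lambda$-adic or adelic image that is independent of the level has been published.

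It helps to recall what can be done by hand when $F=\Q$, the level is squarefree, $k\ge 4$ and $p$ is a large prime not dividing the level. If $\rb_{f,\lambda}$ is dihedral, its image has order prime to $p$, so the unipotent inertia groups at the bad primes act trivially. The associated quadratic character is then unramified, which is impossible. This argument is due to Serre \cite[\S 5.4]{Serre72}; see also \cite{Ribet97} and \cite{BD}. If $\rb_{f,\lambda}$ is reducible, the trace of Frobenius at $2$ bounds $p$ in terms of $k$ and $[\Q_f:\Q]$, as in \cite{BM}. At a fixed small prime this reasoning fails. The residual image may really be small, tame inertia no longer detects the weight, and a sequence of forms can ramify at more and more primes, so that its Galois representations need not have a convergent subsequence.

In this paper we take the limit of the \emph{images} instead. We show that any character of the limit group that kills its unipotent elements comes from a Galois character in which the levels have disappeared. This leads to our main theorem. Write $\cS(F,k,D)$ for the set of newforms $f$ as above with squarefree level and $[\Q_f:\Q]\le D$.

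\begin{thm}\label{thm:adelic}
Suppose $F$ has odd narrow class number and $k\ne(2,\dots,2)$. Let $D\ge 1$ and let $\fq$ be a prime of $F$. There is an integer $M\ge 1$, depending only on $F$, $k$, $D$ and $\fq$, with the following property. Let $f\in\cS(F,k,D)$ have level $\fn$. Let $P$ be the set of all rational primes if $\fq\nmid\fn$, and the set of rational primes coprime to $\fn$ otherwise. For each $p\in P$ choose a prime $\lambda_p\mid p$ of $\Q_f$. Then the image of $\prod_{p\in P}\rho_{f,\lambda_p}$ contains a conjugate, under $\prod_{p \in P} \GL_2(\Q_{f,\lambda_p})$, of
\[
\Big\{ g\in \prod_{p\in P}\SL_2(\Z_p) \;:\; g\equiv 1 \pmod{M}\Big\}.
\]
\end{thm}

The residual half of this is effective, and holds over more fields.

\begin{thm}\label{thm:residual}
Suppose $F$ has odd degree or odd narrow class number, and $k\ne(2,\dots,2)$. Let $D\ge 1$ and let $\fq$ be a prime of $F$. There is an effectively computable constant $C$, depending only on $F$, $k$, $D$ and $\fq$, with the following property. If $f\in\cS(F,k,D)$ has level $\fn$ and $\lambda\mid p$ with $p>C$, then either $\rb_{f,\lambda}$ is large, or all of the following hold:
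\begin{enumerate}
\item[(i)] $\fq\mid\fn$;
\item[(ii)] $p$ is not coprime to $\fn$;
\item[(iii)] over $\overline{\F}_p$, the semisimplification of $\rb_{f,\lambda}$ is $\eta\oplus\eta^{-1}\cb$, where $\eta$ is unramified at all finite places.
\end{enumerate}
\end{thm}

For forms with rational coefficients we obtain a bound on the index.

\begin{thm}\label{thm:Q}
Let $f$ be a classical newform with rational coefficients, of even weight $k\ge 4$, squarefree level $N$ and trivial character.
\begin{enumerate}
\item[(i)] The index of the image of $G_\Q$ in $\prod_{p\nmid N}\GL_2(\Z_p)$ is bounded in terms of $k$ alone. If $N$ is odd, so is its index in $\GL_2(\widehat{\Z})$.
\item[(ii)] If $k=4$ then $\rb_{f,p}$ is surjective for all $p\ge 17$ not dividing $N$, and for all $p\ge 17$ if $N$ is odd. Here $17$ cannot be replaced by $13$.
\end{enumerate}
\end{thm}

If $X/\Q$ is a rigid Calabi--Yau threefold, then $H^3(X_{\overline{\Q}},\Q_p(2))$ is isomorphic to $\rho_{f,p}$ for a rational newform $f$ of weight $4$ and trivial character \cite{GY}. Theorem~\ref{thm:Q} therefore applies to every such $X$ of squarefree conductor.

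These results do not settle the uniformity problem in full. We do not treat levels that are not squarefree, we cannot exclude the exceptional case of Theorem~\ref{thm:residual}, and our proof gives no value for $M$.

\section{Local properties of the representations}\label{sec:local}
Let $f\in\cS(F,k,D)$ have level $\fn$ and let $\lambda\mid p$. We regard $\overline{\Q}$ as a subfield of $\mathbb{C}$ and fix an embedding $\overline{\Q}\rightarrow\overline{\Q}_p$ inducing $\lambda$. It determines a prime $\fp$ of $\overline{\Q}$, and identifies the complex and $p$-adic embeddings of any number field. By convention $\chi$ has Hodge--Tate weight $1$. As $\fn$ is squarefree and the character is trivial, the local component of $f$ at a prime dividing $\fn$ is an unramified twist of the Steinberg representation. We shall use the following known facts.

\begin{enumerate}
\item[(A)] Let $\fl\nmid p$. Inertia at $\fl$ acts unipotently in $\rho_{f,\lambda}$. If $\fl\mid\fn$, the eigenvalues of a Frobenius element at $\fl$ belong to $\{\pm1,\pm\N\fl\}$. If $\fl\nmid\fn$, each eigenvalue $\gamma$ has degree at most $2D$, all its conjugates have absolute value $\N\fl^{1/2}$, and $\N\fl^{\kappa-1}\gamma$ is an algebraic integer. See \cite{Carayol}, \cite{Taylor}, \cite{Blasius}, \cite{Shimura}. In particular the eigenvalues lie in a finite computable set $\Gamma_\fl$ depending only on $\fl$, $\kappa$ and $D$.
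\item[(B)] Let $v\mid p$. Then $\rho_{f,\lambda}$ is semistable at $v$, and crystalline if $v\nmid\fn$. Its Hodge--Tate weights at the embedding $\tau$ are $1-k_\tau/2$ and $k_\tau/2$. See \cite[Theorem 1]{Skinner}.
\item[(C)] Let $p>2\kappa$ and let $K/\Q_p$ be finite and unramified. Let $V$ be a semistable $\overline{\Q}_p$-representation of $G_K$ with Hodge--Tate weights in $[1-\kappa,\kappa]$, and let $\alpha$ be a character of $G_K$ occurring in its reduction. Then on inertia
\[
\alpha=\prod_{\sigma:K\rightarrow\overline{\Q}_p}\omega_\sigma^{b_\sigma},\qquad b_\sigma \in \Z, \quad 1-\kappa\le b_\sigma\le\kappa,
\]
where the $\omega_\sigma$ are the fundamental characters \cite[Th\'eor\`eme 1]{CS}. If $V$ is crystalline, we may take $b_\sigma$ to be a Hodge--Tate weight of $V$ at $\sigma$ \cite{FL}.
\item[(D)] The semistable lifts of a given mod $p$ representation of a $p$-adic Galois group, with given Hodge--Tate weights, are the zeros of an ideal in the framed deformation ring \cite[Theorem 2.7.6]{Kisin}. Hence a $p$-adic limit of such lifts is semistable with the same weights.
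\end{enumerate}

We also use the standard facts that semistability passes to subquotients, duals and tensor products, and that a semistable representation with finite image is unramified.

\section{Residual images}
The method of this section goes back to Serre. For the treatment of the quadratic character over a totally real field compare \cite[\S 5]{AS}, and for the use of units compare \cite{Momose} and \cite[\S 3]{Dimitrov}.

\begin{lem}\label{lem:dickson}
Let $p>10\kappa-4$ be unramified in $F$, and suppose $\rb_{f,\lambda}$ is not large. Then over $\overline{\F}_p$ it is either reducible, or induced from a quadratic extension of $F$ that is unramified at all finite places.
\end{lem}
\begin{proof}
Let $v\mid p$, let $K$ be the unramified quadratic extension of $F_v$, and let $d=[K:\Q_p]$. The restriction of $\rb_{f,\lambda}$ to $G_K$ is reducible over $\overline{\F}_p$, with constituents $\alpha$ and $\alpha^{-1}\cb$ say. By (B) and (C), their ratio is given on inertia by
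\[
\alpha^2\cb^{-1}=\omega^{\sum_{i=0}^{d-1}(2b_i-1)p^i},\qquad 0<\lvert 2b_i-1\rvert\le 2\kappa-1,
\]
where $\omega$ has order $p^d-1$. Suppose this ratio has order $m\le 5$ on inertia. Then $\sum m(2b_i-1)p^i$ is divisible by $p^d-1$. Its coefficients are smaller than $p-1$ in absolute value, so the sum is zero, and $p$ divides $m(2b_0-1)$. This is impossible. Thus the image of inertia at $v$ contains an element whose eigenvalue ratio has order greater than $5$.

It follows that the projective image is not $A_4$, $S_4$ or $A_5$. If it were conjugate to $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$ for a power $q$ of $p$, the commutator subgroup of the image would be conjugate to $\SL_2(\F_q)$. Then $\rb_{f,\lambda}$ would be large, since by the Noether--Deuring theorem a conjugate of $\SL_2(\F_p)$ over $\overline{\F}_p$ that lies in $\GL_2(\OO_\lambda/\lambda)$ is already a conjugate over $\OO_\lambda/\lambda$. By Dickson's classification, $\rb_{f,\lambda}$ is therefore reducible, or has image in the normalizer of a maximal torus $T$ but not in $T$.

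In the second case the image has order prime to $p$. By (A), inertia at the primes not above $p$ acts trivially. The image of inertia at $v\mid p$ is cyclic, and a generator has projective order greater than $2$, so it lies in $T$. Hence the quadratic extension cut out by $T$ is unramified at all finite places.
\end{proof}

The next lemma is classical, and we include the proof.

\begin{lem}\label{lem:units}
Let $E$ be a number field with a real place, and let $(b_\sigma)$ be integers indexed by the embeddings $E\rightarrow\overline{\Q}$. If $\prod\sigma(u)^{b_\sigma}=1$ for all $u$ in a subgroup of finite index in $\OO_E^*$, then the $b_\sigma$ are all equal.
\end{lem}
\begin{proof}
Let $s\in G_\Q$. Applying $s^{-1}$ to the relation gives $\sum_\sigma b_{s\sigma}\log\lvert\sigma(u)\rvert=0$. By Dirichlet's unit theorem, $b_{s\sigma}+b_{s\overline{\sigma}}$ is independent of $\sigma$, so it is twice the mean of the $b_\sigma$. If $\sigma$ is real, then $b_{s\sigma}$ equals this mean. As $s$ varies, $s\sigma$ runs through all the embeddings.
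\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
Let $E$ be $F$, or a quadratic extension of $F$ unramified at all finite places. There are finitely many such fields, and they can be computed. Each has a real place. Indeed, if the narrow class number is odd then $E=F$. If $[F:\Q]$ is odd, the quadratic id\`ele class character of a totally imaginary $E$ would take the value $-1$ on the principal id\`ele $-1$.

For each $E$ and each non-constant tuple $(b_\sigma)$ with entries in $[1-\kappa,\kappa]$, Lemma~\ref{lem:units} provides a totally positive unit $u$ with $\prod\sigma(u)^{b_\sigma}\ne 1$. Choose one, and let $\mathcal{A}$ be the finite set of the resulting differences $\prod\sigma(u)^{b_\sigma}-1$. Let $h$ be the narrow class number of $F$, and add to $\mathcal{A}$ the non-zero numbers of the form
\[
\gamma^h-\N\fq^{bh},\qquad \gamma\in\Gamma_\fq,\quad b \in \Z, \quad 1-\kappa\le b\le\kappa.
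\]
Take $C\ge 10\kappa$ so large that any $p>C$ is unramified in $F$, is coprime to $\fq$, and every element of $\mathcal{A}$ is a unit at all primes above $p$.

Suppose $p>C$ and $\rb_{f,\lambda}$ is not large. By Lemma~\ref{lem:dickson} there is a field $E$ as above, and a character $\alpha$ of $G_E$, such that either $E=F$ and $\alpha$ is a constituent of $\rb_{f,\lambda}$, or $[E:F]=2$ and $\rb_{f,\lambda}$ is induced from $\alpha$. By (A), $\alpha$ is unramified at the finite places not above $p$. At the places above $p$, (C) attaches to $\alpha$ a tuple $(b_\sigma)$. Global reciprocity gives
\[
\prod_\sigma\sigma(u)^{b_\sigma}\equiv 1\pmod{\fp}
\]
for every totally positive unit $u$ of $E$. By the choice of $C$, the $b_\sigma$ have a common value $b$. Thus $\alpha\cb^{-b}$ is unramified at all finite places.

If $E\ne F$, the same holds for the conjugate of $\alpha$ over $F$. Taking determinants, we find that $\cb^{1-2b}$ is unramified above $p$. This is absurd, as $\cb$ has even order $p-1$ on inertia. So $E=F$, and $\alpha\cb^{-b}$ has order dividing $h$. Evaluating at a Frobenius element at $\fq$, we obtain $\gamma^h\equiv\N\fq^{bh}\pmod{\fp}$ for one of its eigenvalues $\gamma$. By the choice of $C$ this is an equality, so $\lvert\gamma\rvert=\N\fq^b$. As $b$ is an integer, (A) shows that $\fq\mid\fn$ and $b\in\{0,1\}$. This proves (i) and (iii).

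If $p$ is coprime to $\fn$, the crystalline case of (C) allows us to choose the tuple so that $b\in\{1-k_\tau/2,\,k_\tau/2\}$ for every $\tau$. Since some $k_\tau$ is at least $4$, this contradicts $b\in\{0,1\}$, and (ii) follows.
\end{proof}

\section{Removing the level in the limit}\label{sec:limit}
In this section and the next, $F$ has odd narrow class number, $k\ne(2,\dots,2)$, and $\ell$ is a fixed rational prime. We allow $\ell$ to ramify in $F$ and to divide the levels. Fix a prime $\fl\nmid\ell$ of $F$, and let $\Sigma$ consist of $\fl$ and the primes above $\ell$. For $v\in\Sigma$ fix a decomposition group $G_v\subset G_F$.

Consider any sequence of pairs $(f_n,\lambda_n)$ with $f_n\in\cS(F,k,D)$ and $\lambda_n\mid\ell$. Write $\rho_n=\rho_{f_n,\lambda_n}$ and $H_n=\rho_n(G_F)$. There are finitely many extensions of $\Q_\ell$ of degree at most $D$. So, passing to a subsequence, we may suppose that all the completions $\Q_{f_n,\lambda_n}$ are the same field $L$, with ring of integers $\OO$. We may also suppose that the Hodge--Tate weights of $\rho_n$ at each embedding $F\rightarrow\overline{\Q}_\ell$ are independent of $n$.

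Each group $\GL_2(\OO/\ell^m)$ is finite, and receives only finitely many continuous homomorphisms from $G_v$. By a diagonal argument we may pass to a further subsequence, and find a closed subgroup $H\subseteq\GL_2(\OO)$ and continuous homomorphisms $r_v:G_v\rightarrow H$ for $v\in\Sigma$, such that for all $n$
\begin{equation}\label{eqn:limit}
H_n \bmod \ell^n = H \bmod \ell^n,\qquad \rho_n\vert_{G_v}\equiv r_v\pmod{\ell^n}.
\end{equation}
By (B) and (D), for $v\mid\ell$ the representation $r_v$ is semistable, with the same Hodge--Tate weights as the $\rho_n$. By (A), the Frobenius eigenvalues of $r_\fl$ are algebraic, of absolute value $1$, $\N\fl^{1/2}$ or $\N\fl$. Taking a limit of images of complex conjugation, we see that $H$ contains an element $c$ with $c^2=1$ and $\det c=-1$.

There need not be a continuous representation of $G_F$ with image $H$. The following lemma is our substitute.

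\begin{lem}\label{lem:lower}
Let $\OO'$ be the ring of integers of a finite extension of $\Q_\ell$. Let $\theta:H\rightarrow\OO'^*$ be a continuous character that is trivial on every unipotent element of $H$. Then there is a continuous character $\tilde\theta:G_F\rightarrow\OO'^*$ such that
\begin{enumerate}
\item[(i)] $\tilde\theta$ is unramified at all finite places not above $\ell$;
\item[(ii)] $\tilde\theta(G_F)=\theta(H)$;
\item[(iii)] $\tilde\theta\vert_{G_v}=\theta\circ r_v$ for all $v\in\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $m\ge1$. Let $\Theta_m$ be the set of continuous characters $G_F\rightarrow(\OO'/\ell^m)^*$ that satisfy (i), and satisfy (ii) and (iii) modulo $\ell^m$. It is finite by class field theory. We claim that it is non-empty.

The character $\theta\bmod\ell^m$ factors through $H\bmod\ell^j$ for some $j$. By \eqref{eqn:limit} it therefore defines a character $\theta_n$ of $H_n$ for all $n\ge j$, and $\theta_n\circ\rho_n$ satisfies (ii) and (iii) modulo $\ell^m$. Suppose that for infinitely many $n$ there is a unipotent $u_n\in H_n$ with $\theta_n(u_n)\ne1$. A subsequence of the $u_n$ converges to some $u\in\GL_2(\OO)$, which is unipotent, and lies in $H$ by \eqref{eqn:limit}. Far along this subsequence $u_n\equiv u\pmod{\ell^j}$, so $\theta_n(u_n)$ is the reduction of $\theta(u)=1$, a contradiction. Thus for large $n$ the character $\theta_n$ kills every unipotent element of $H_n$. By (A), $\theta_n\circ\rho_n$ then satisfies (i), whatever the level of $f_n$. This proves the claim.

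The inverse limit of the finite non-empty sets $\Theta_m$ is non-empty, and we take $\tilde\theta$ to be any of its elements.
\end{proof}

\begin{lem}\label{lem:irred}
The group $H$ acts irreducibly on $\overline{\Q}_\ell^2$.
\end{lem}
\begin{proof}
Suppose $H$ acts on a line through a character $\theta$. This character kills unipotent elements, so Lemma~\ref{lem:lower} provides $\tilde\theta$. For $v\mid\ell$, the restriction of $\tilde\theta$ to $G_v$ is a subrepresentation of $r_v$. It is therefore Hodge--Tate, and its weight $b_\sigma$ at each embedding $\sigma$ is one of the weights of $r_v$. By a theorem of Tate \cite[Chapter III]{Serre68}, it agrees on an open subgroup of inertia with the algebraic character given by these weights. Global reciprocity now shows that $\prod\sigma(u)^{b_\sigma}=1$ on a subgroup of finite index in $\OO_F^*$. By Lemma~\ref{lem:units} the $b_\sigma$ have a common value $b$, and by class field theory $\tilde\theta\chi^{-b}$ has finite order.

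As some $k_\tau$ is at least $4$, we have $b\le-1$ or $b\ge2$. On the other hand, $\tilde\theta(\Frob_\fl)$ is $\N\fl^b$ times a root of unity, and is a Frobenius eigenvalue of $r_\fl$. So $0\le b\le1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:twist}
Let $V\ne0$ be a $\Q_\ell$-subspace of $M_2(\overline{\Q}_\ell)$ of finite dimension, stable under left multiplication by $H$. Let $\eta:H\rightarrow\{\pm1\}$ be a continuous character with $V\otimes\eta\cong V$. Then $\eta=1$.
\end{lem}
\begin{proof}
A unipotent element has trace $\dim V\ne0$ on $V$, so $\eta$ kills it. Let $\tilde\eta$ be given by Lemma~\ref{lem:lower}. For $v\mid\ell$, the representation of $G_v$ on $V$ embeds in a sum of copies of $r_v$, so it is semistable. The character $\eta\circ r_v$ occurs in $V^\vee\otimes V$. It is therefore semistable of finite order, and so unramified. Thus $\tilde\eta$ has order at most $2$ and is unramified at all finite places. As the narrow class number is odd, $\tilde\eta=1$. But $\eta$ and $\tilde\eta$ have the same image.
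\end{proof}

Let $\fg\subseteq M_2(L)$ be the Lie algebra of $H$, regarded as an $\ell$-adic Lie group. It is a vector space over $\Q_\ell$, though not necessarily over $L$. The next proof follows the usual analysis of inner twists, as in \cite{Ribet85} and \cite{Pink}.

\begin{prop}\label{prop:triple}
There are non-zero $x,y,z\in\fg$ with $[z,x]=2x$, $[z,y]=-2y$ and $[x,y]=z$.
\end{prop}
\begin{proof}
Let $W\subseteq\fsl_2(\overline{\Q}_\ell)$ be the span of the trace zero parts of the elements of $\fg$. It is a Lie subalgebra normalized by $H$. If $W=0$, then $H$ has finite projective image, which is impossible as the two Hodge--Tate weights of $r_v$ at any embedding are distinct. If $W$ is a nilpotent line or a Borel subalgebra, then $H$ preserves a line, contrary to Lemma~\ref{lem:irred}. If $W$ is a Cartan subalgebra, then $H$ normalizes a maximal torus and, being irreducible, is not contained in it. The standard representation of $H$ is then isomorphic to its twist by a non-trivial quadratic character, contrary to Lemma~\ref{lem:twist} with $V=M_2(L)$. Hence $W=\fsl_2(\overline{\Q}_\ell)$, and $\fs=[\fg,\fg]$ spans $\fsl_2(L)$ over $L$.

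Every non-zero ideal of $\fs$ also spans $\fsl_2(L)$. So $\fs$ has no non-zero solvable ideal, and no two commuting non-zero ideals. It is therefore simple. Let $L_1$ be its centroid, a field over which it is absolutely simple. Then $\fs\otimes_{\Q_\ell}L$ is the product of the simple Lie algebras $\fs\otimes_{L_1}L'$, where $L'$ runs over the factors of $L_1\otimes_{\Q_\ell} L$. One of them maps isomorphically onto $\fsl_2(L)$, and for this one $L'=L$. This identifies $L_1$ with a subfield of $L$ in such a way that $\fs$ is an $L_1$-subspace of $\fsl_2(L)$ and $\fs\otimes_{L_1}L=\fsl_2(L)$.

For $s,s'\in\fs$ we have $2ss'=[s,s']+\tr(ss')$. Moreover $\tr(ss')\in L_1$, because $4\tr(ss')$ is the Killing form over $L_1$. Thus $B=L_1\oplus\fs$ is a quaternion algebra over $L_1$ with $B\otimes_{L_1}L=M_2(L)$, and it is normalized by $H$. By the Skolem--Noether theorem, each $g\in H$ can be written as $\zeta_g\beta_g$ with $\zeta_g\in L^*$ and $\beta_g\in B^*$. Since $\det\rho_n=\chi$ for all $n$, we have $\det g\in\Q_\ell$, and so $\zeta_g^2\in L_1$. The $\zeta_g$ therefore generate a multiquadratic extension $L_2/L_1$ inside $L$.

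Let $\sigma\in\Gal(L_2/L_1)$ act on $V=B\otimes_{L_1}L_2\subseteq M_2(L)$ through the second factor. For $g\in H$ we have $\sigma(g)=\eta(g)g$, where $\eta(g)=\sigma(\zeta_g)/\zeta_g=\pm1$. So $\eta$ is a continuous character, and $\sigma$ is an isomorphism $V\cong V\otimes\eta$. By Lemma~\ref{lem:twist}, $\eta=1$. As this holds for all $\sigma$, we have $L_2=L_1$ and $H\subseteq B^*$.

In particular $B$ contains the zero divisors $c\pm1$. Hence $B\cong M_2(L_1)$ and $\fs\cong\fsl_2(L_1)$, and the proposition follows.
\end{proof}

\section{Images at a fixed prime}
We now transfer Proposition~\ref{prop:triple} from $H$ back to the groups $H_n$. Some care is needed, since $H$ need not contain an open subgroup of $\SL_2(\OO)$. Write $\Gamma(\ell^m)$ for the kernel of $\SL_2(\Z_\ell)\rightarrow\SL_2(\Z/\ell^m)$, and put $\delta=[L:\Q_\ell]$.

\begin{lem}\label{lem:lattice}
There is an integer $e$, depending only on $L$, with the following property. For every closed subgroup $J$ of $1+\ell^2M_2(\OO)$, there is a $\Z_\ell$-Lie subalgebra $\Lambda\subseteq \ell^2M_2(\OO)$ with $\exp\Lambda\subseteq J$ and $\ell^e\log J\subseteq\Lambda$.
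\end{lem}
\begin{proof}
The group $1+\ell^2M_2(\OO)$ is uniform of dimension $4\delta$, so its closed subgroups need at most $4\delta$ generators \cite[Theorem 3.8]{DDMS}. Hence $J$ has a powerful open normal subgroup $U$ of index dividing $\ell^e$, where $e$ depends only on $\delta$ \cite[Theorem 3.10]{DDMS}. Being torsion-free, $U$ is uniform \cite[Theorem 4.5]{DDMS}. It is therefore a $\Z_\ell$-Lie algebra under the operations
\[
\lim_j\big(g^{\ell^j}g'^{\ell^j}\big)^{\ell^{-j}},\qquad \lim_j\big[g^{\ell^j},g'^{\ell^j}\big]^{\ell^{-2j}}
\]
by \cite[Theorem 4.30]{DDMS}. The logarithm carries these to the sum and bracket of matrices, so we may take $\Lambda=\log U$.
\end{proof}

\begin{prop}\label{prop:fixed}
There is an integer $m$, depending only on $F$, $k$, $D$ and $\ell$, such that for all $f\in\cS(F,k,D)$ and $\lambda\mid\ell$, the image of $\rho_{f,\lambda}$ contains a $\GL_2(\Q_{f,\lambda})$-conjugate of $\Gamma(\ell^m)$.
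\end{prop}
\begin{proof}
If not, there is a sequence $(f_n,\lambda_n)$ such that $H_n$ contains no conjugate of $\Gamma(\ell^n)$. This property passes to subsequences, so we may adopt the notation of Section~\ref{sec:limit}.

Let $\Lambda_n$ be given by Lemma~\ref{lem:lattice} for the group $H_n\cap(1+\ell^2M_2(\OO))$, and let $x,y,z$ be as in Proposition~\ref{prop:triple}. For some $a$, the exponentials of $\ell^ax$, $\ell^ay$, $\ell^az$ are defined and lie in $H\cap(1+\ell^2M_2(\OO))$. By \eqref{eqn:limit} they are limits of elements of $H_n$. Putting $t=\ell^{a+e}$, we obtain $x_n,y_n,z_n\in\Lambda_n$ with
\[
x_n\rightarrow tx,\qquad y_n\rightarrow ty,\qquad z_n\rightarrow tz.
\]

The eigenvalues of $z$ are $\pm 1$. So for large $n$ the eigenvalues of $z_n$ are distinct and lie in $\OO$, and suitably ordered they have difference $\mu_n\rightarrow2t$. Thus $\ad z_n$ is diagonalizable on $M_2(L)$, with eigenvalues $0$ and $\pm\mu_n$. Let $R_n\in\Z_\ell[T]$ be the characteristic polynomial of multiplication by $\mu_n$ on the $\Q_\ell$-space $L$. Put $Q_n(T)=TR_n(-T)$, and define
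\[
x_n'=Q_n(\ad z_n)\,x_n,\qquad y_n'=Q_n(-\ad z_n)\,y_n.
\]
These elements belong to $\Lambda_n$. As $Q_n$ vanishes at $0$ and $-\mu_n$, they lie in the eigenspaces of $\ad z_n$ for $\mu_n$ and $-\mu_n$ respectively. Since $R_n\rightarrow(T-2t)^\delta$, they converge to $wx$ and $wy$, where $w=2t^2(-4t)^\delta\ne0$. Therefore $\nu_n=\tr(x_n'y_n')\in\OO$ converges to $w^2\tr(xy)=w^2$.

For large $n$ we may thus choose a basis of $L^2$, consisting of eigenvectors of $z_n$, in which
\[
x_n'=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad y_n'=\begin{pmatrix}0&0\\ \nu_n&0\end{pmatrix}.
\]
We have $[[x_n',y_n'],y_n']=-2\nu_ny_n'$, so $\Lambda_n$ contains $\Z_\ell[2\nu_n]\,y_n'$. By the Cayley--Hamilton theorem, the norm of $2\nu_n$ from $L$ to $\Q_\ell$ lies in $\nu_n\Z_\ell[2\nu_n]$. For large $n$ its valuation is at most some $s\ge1$ independent of $n$. Exponentiating, we find that in this basis $H_n$ contains all the matrices
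\[
u^+(\xi)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix}\quad(\xi\in\Z_\ell),\qquad
u^-(\xi)=\begin{pmatrix}1&0\\ \xi&1\end{pmatrix}\quad(\xi\in\ell^s\Z_\ell).
\]
For $\xi\in\ell^s\Z_\ell$, the identity
\[
u^+(1)\,u^-(\xi)=u^-\Big(\frac{\xi}{1+\xi}\Big)\begin{pmatrix}1+\xi&0\\0&(1+\xi)^{-1}\end{pmatrix}u^+\Big(\frac{1}{1+\xi}\Big)
\]
shows that $H_n$ contains the diagonal matrices in $\Gamma(\ell^s)$. Every element of $\Gamma(\ell^s)$ is a product of a lower unipotent, a diagonal and an upper unipotent element of $\Gamma(\ell^s)$. So $H_n$ contains a conjugate of $\Gamma(\ell^s)$, which is a contradiction once $n\ge s$.
\end{proof}

\noindent\textbf{Remark.}
Proposition~\ref{prop:fixed} is the analogue for our forms of Arai's theorem \cite{Arai}. It needs no auxiliary prime $\fq$, and holds when $\ell$ divides the level.

\section{Proofs of Theorems~\ref{thm:adelic} and~\ref{thm:Q}}
We shall use the following case of a theorem of Manoharmayum \cite{Mano}. If $p\ge7$, and the reduction of a closed subgroup of $\GL_2(\OO_\lambda)$ contains $\SL_2(\F_p)$, then the subgroup contains a $\GL_2(\OO_\lambda)$-conjugate of $\SL_2(\Z_p)$.

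\begin{proof}[Proof of Theorem~\ref{thm:adelic}]
Let $C\ge7$ be as in Theorem~\ref{thm:residual}. By the definition of $P$, the representation $\rb_{f,\lambda_p}$ is large for every $p\in P$ with $p>C$. Let $\cG$ be the image of $\prod_{p\in P}\rho_{f,\lambda_p}$ and $\cG_p$ its projection at $p$. Let $N_p$ be the group of elements of $\cG$ that are trivial away from $p$. It is a closed normal subgroup of $\cG_p$, and $\cG$ contains $\prod_p N_p$ since $\cG$ is closed.

First let $p>C$. By Dickson's classification, the commutator subgroup of the reduction of $\cG_p$ is conjugate to $\SL_2(\F_q)$ for some power $q$ of $p$. By Goursat's lemma, $\cG_p/N_p$ is a quotient of a closed subgroup of $\prod_{\ell\ne p}\GL_2(\OO_{\lambda_\ell})$. By Dickson's classification again, each of its non-abelian composition factors is $A_5$ or $\PSL_2(\F_{\ell^j})$ with $\ell\ne p$. None of these is isomorphic to $\PSL_2(\F_q)$, as $p\ge7$. So $\PSL_2(\F_q)$ is a composition factor of $N_p$, and the reduction of $N_p$ contains the above conjugate of $\SL_2(\F_q)$. We draw two conclusions. The group $N_p$ contains a conjugate of $\SL_2(\Z_p)$, and $\cG_p/N_p$ has a normal pro-$p$ subgroup with abelian quotient.

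Now let $\cG'\subseteq\cG$ be the kernel of reduction at all primes $p\le C$ in $P$. Its index is at most some $I$ depending only on $C$ and $D$. Let $\ell\le C$ belong to $P$, and let $\Pi$ be a Sylow pro-$\ell$ subgroup of $\cG'$. The projection $\cG'_\ell$ of $\cG'$ at $\ell$ is pro-$\ell$, so $\Pi$ maps onto it. The projection of $\Pi$ at any other $p\le C$ is trivial, and its image in $\cG_p/N_p$ is abelian for $p>C$. Hence the components at $p>C$ of a commutator in $\Pi$ lie in $N_p$, and can be cancelled by an element of $\prod_{p>C}N_p$. It follows that $N_\ell$ contains the closed commutator subgroup of $\cG'_\ell$.

By Proposition~\ref{prop:fixed}, $\cG'_\ell$ contains a conjugate of an open subgroup of index at most $I$ in $\Gamma(\ell^m)$. There are finitely many such subgroups of $\Gamma(\ell^m)$, and the closed commutator subgroup of each is open in $\SL_2(\Z_\ell)$. So $N_\ell$ contains a conjugate of $\Gamma(\ell^{m_\ell})$, with $m_\ell$ independent of $f$ and of the $\lambda_p$. The theorem holds with $M=\prod_{\ell\le C}\ell^{m_\ell}$.
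\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Apply Theorem~\ref{thm:adelic} with $F=\Q$, $D=1$ and $\fq=2$. Conjugation by $\GL_2(\Q_p)$ preserves Haar measure on $\SL_2(\Q_p)$. So a conjugate of $\Gamma(p^m)$ that lies in $\SL_2(\Z_p)$ has the same index there as $\Gamma(p^m)$. As the determinant is the cyclotomic character, which is surjective, the index in (i) is at most $\#\SL_2(\Z/M)$. This proves (i).

Let $k=4$ and $p\ge17$, and suppose $\rb_{f,p}$ is not surjective. Then it is not large. Since $10\kappa-4=16$ and $\Q$ has no unramified quadratic extension, Lemma~\ref{lem:dickson} shows that it is reducible over $\overline{\F}_p$. By (A) and (C), its semisimplification is $\cb^{-1}\oplus\cb^2$ or $1\oplus\cb$, and the second case requires $p\mid N$. If $N$ is odd, taking traces at $2$ gives $a_2\equiv9$ or $6\pmod p$. This is impossible, since $\lvert a_2\rvert\le5$. If $N$ is even and $p\nmid N$, it gives $9/2\equiv\pm3\pmod p$, so that $p\mid15$. This is also impossible.

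Finally, let $f=\eta(z)^4\eta(5z)^4=q-4q^2+\cdots$ be the newform of weight $4$ and level $5$, where $\eta$ now denotes Dedekind's function. Let $G=\frac{1}{240}+\sum_{n\ge1}\sigma_3(n)q^n$. The form
\[
G(z)+25\,G(5z)=\frac{26}{240}+q+9q^2+\cdots
\]
has the same weight and level as $f$, and agrees with it modulo $13$ up to $q^2$. This is the Sturm bound, so the two forms are congruent modulo $13$. Hence $\rb_{f,13}$ is reducible, and the proof is complete.
\end{proof}

\end{document}
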